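\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
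\newcommand{\one}{\mathbf 1}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title{Weights on rigid homotopy types in families and over perfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the rigid rational homotopy type of any morphism of varieties, over any perfect field of positive characteristic, is crystalline and mixed after stratifying the base. For a single variety we prove that the weight filtration splits, multiplicatively and functorially. The splitting can be made to respect Frobenius over finite fields and over algebraically closed fields, but not over the perfection of an infinite finitely generated field. We also answer Lazda's questions on the crystalline property of relative homotopy types and on the bijectivity of their Frobenius.
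\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns weights in rigid rational homotopy theory. Let $k$ be a perfect field of characteristic $p>0$. In \cite{Laz14}, Lazda attaches to every $k$-variety $X$ a dga $\cA_X$, its rigid rational homotopy type, and to every morphism $f:X\to S$ a sheaf of dga's $\cA_{X/S}$ on Le Stum's overconvergent site of $S$. His main theorem, which builds on work of Kim and Hain \cite{KH04}, is that $\cA_X$ is mixed when $k$ is finite. We extend this to all perfect fields and all morphisms (Theorem \ref{mixed}). Over each stratum of a suitable partition of $S$, the cohomology sheaves of $\cA_{X/S}$ are overconvergent $F$-isocrystals, and $\cA_{X/S}$ has a canonical multiplicative weight filtration $W$. When $k$ is finite, $\Gr^W_w$ is pure of weight $w$, and this determines $W$ up to a contractible choice. The relative homotopy groups are then mixed as well. On the way we prove the `generic coherence' conjectured in \cite[\S5.2]{Laz14}, and show that $\cA_{X/S}$ is crystalline on all of $S$ when $f$ is smooth. We also show that its Frobenius is invertible for every $f$, a point left open in \cite[\S4.3]{Laz14}.

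We then prove that, over any perfect field, there is an equivalence of dga's $\cA_X\simeq\Gr^W\cA_X$ which is natural in the variety $X$ (Theorem \ref{split}). In particular, smooth proper varieties are functorially formal. The strongest statement one could ask for would need no stratification, and would give a splitting which respects Frobenius. We obtain such a splitting when $k$ is finite or algebraically closed, and we show in \S\ref{examples} that both wishes fail in general. We do not treat non-unipotent homotopy types, or independence of $\ell$.

The use of Frobenius eigenvalues to split homotopy types goes back to Deligne \cite{Del80}, and was developed by Olsson \cite{Ols07} and Pridham \cite{Pri11}. For related motivic results over finite fields see \cite{BGV23,Cao25}. Over $\mathbb C$ the splitting comes from Hodge theory, and is due to Morgan \cite{Mor78} and, in functorial form, to Cirici and Horel \cite{CH20}. Neither source of a splitting is directly available over a general perfect field. There, Nakkajima has constructed weight filtrations on rigid cohomology groups \cite{Nak12} and, extending \cite{KH04}, on the dga's of proper normal crossings log schemes \cite{Nak20}. In the relative setting, Shiho \cite{Shi08} proved generic overconvergence on a restricted class of frames, and Ertl and Vezzani \cite{EV24} proved Berthelot's conjecture for the constant isocrystal and smooth proper morphisms; see also \cite{LQ24,Qin26}.

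Several of our methods are borrowed. Deducing finiteness from the dualizability of motives is the strategy of \cite{LBV23,EV24}, and our use of localization follows \cite{CD12}. We carry this out on stalks, which lets us treat all overconvergent varieties. The filtration comes from Bondarko's weight structure \cite{Bon10}. To split it, we combine the Frobenius gradings of all specializations to finite fields into a grading over a large extension of the coefficient field. We then descend that grading by viewing it as a derivation, in the spirit of Kaledin \cite{Kal07}.

\section{Motives and filtered objects}\label{tools}

Throughout, $K$ is a complete discretely valued field of characteristic $0$ with ring of integers $\cV$ and residue field $k$. Varieties are separated schemes of finite type. By Frobenius we mean a fixed power $F$ of the absolute Frobenius, together with a lift $\sigma$ to $K$. If $k=\F_q$ we take the $q$-power Frobenius and $\sigma=\mathrm{id}$. If $K$ has no such lift, all mention of Frobenius should be omitted.

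We work with $\infty$-categories, fixing universes as needed. `Monoidal' means symmetric monoidal, and a dga is a commutative algebra object. Over a field of characteristic $0$, a diagram of dga's indexed by an ordinary category can be represented by a strict diagram of commutative differential graded algebras \cite[1.3.4.25, 4.5.4.7]{Lur17}. Filtrations are increasing, and a filtered (or graded) dga is a dga in the monoidal category of filtered (or graded) objects.

For a noetherian scheme $S$ of finite dimension, let $\sM(S)$ be the category of compact objects in the rational stable motivic homotopy category of $S$. It is generated, as a thick subcategory, by the twists $M(X)(a)$ of the motives of smooth $S$-schemes. Let $\sP(S)$ be the thick subcategory generated by those with $X$ smooth and proper. We will use the following facts. Where no other reference is given, they are in \cite[\S\S2.3, 2.4, 4.2--4.4, 14, 16.2]{CD19}.

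\begin{enumerate}
\item[(M1)] Let $\cC$ be an idempotent complete, $\Q$-linear, stable monoidal category, and $\Gamma$ a contravariant functor from smooth $S$-schemes to dga's in $\cC$. Suppose that $\Gamma$ takes finite products to tensor products and satisfies Nisnevich excision, that $\Gamma(\A^1_S)=\one$, and that the cone of $\one\to\Gamma(\mathbb G_{m,S})$ is invertible. Then $\Gamma$ extends uniquely to an exact monoidal functor $\sM(S)^\op\to\cC$, naturally in all the data \cite[Corollary 2.39]{Rob15}. If $S$ is affine, it is enough to give $\Gamma$ on affine schemes, with $\Gamma(\emptyset)=0$, and to check excision for \'etale maps $B\to B'$ and elements $g\in B$ with $B/g=B'/g$ \cite[\S\S2--3]{AHW17}.

\item[(M2)] $\sM$ takes filtered colimits of rings to colimits of categories. If $\iota:Z\to S$ is a closed immersion with complement $U$, then $\iota^*\iota_*=\mathrm{id}$, the functor $\iota_*$ preserves compact objects and binary tensor products, and there are triangles $M(U)\otimes N\to N\to\iota_*\iota^*N$. Hence if an exact monoidal functor $\rho$ kills $M(U)$, then $\rho\iota_*$ is monoidal and $\rho\simeq\rho\iota_*\iota^*$.

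\item[(M3)] In characteristic $p$, $\sM(S)$ is the category of constructible Beilinson motives. For a variety $S$, the functor $(f:X\to S)\mapsto f_*\one$ satisfies hyperdescent for the $h$-topology. If $f$ is smooth then $f_*\one=\underline{\Hom}(M(X),\one)$. If $f$ is smooth and proper of relative dimension $d$, then $M(X)$ is dualizable with dual $M(X)(-d)[-2d]$. Thus $\sP(S)$ is a rigid monoidal category.

\item[(M4)] For a field $\kappa$ of characteristic $p$ we have $\sM(\kappa)\simeq\sM(\kappa^{\mathrm{perf}})=\sP(\kappa^{\mathrm{perf}})$. In particular, all objects of $\sM(\kappa)$ are dualizable.

\item[(M5)] Let $S$ be a smooth $k$-variety. Let $\sH(S)\subset\sP(S)$ consist of the summands of finite sums of objects $g_*\one(a)[2a]$, with $g$ smooth and proper. Regular schemes have no negative $K$-theory, so $\Hom(N,N'[n])=0$ for $N,N'\in\sH(S)$ and $n>0$. Consequently, every additive monoidal functor from $\sH(S)$ to an idempotent complete stable monoidal category extends uniquely to an exact monoidal functor on $\sP(S)$ \cite{Bon10,Sos19,Aok20}.
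\end{enumerate}

We will also need two formal lemmas.

\begin{lemma}\label{orth}
Let $\cC$ be a stable monoidal category, generated under cones by stable subcategories $\cC_w$, $w\in\Z$, with $\one\in\cC_0$ and $\cC_a\otimes\cC_b\subset\cC_{a+b}$.
\begin{enumerate}
\item If $\Hom(\cC_a,\cC_b)=0$ for $a<b$, then the forgetful functor to $\cC$ from finitely filtered objects with $\Gr_w\in\cC_w$ is a monoidal equivalence.
\item If $\Hom(\cC_a,\cC_b)=0$ for $a\neq b$, the same holds for finitely graded objects.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor is exact and monoidal. Its source is generated by the objects $E\langle a\rangle$ obtained by placing $E\in\cC_a$ in weight $a$. In the filtered case, the maps from $E\langle a\rangle$ to $E'\langle b\rangle$ are the maps from $E$ to $E'$ if $a\geq b$, and are zero otherwise. In the graded case the same holds with $a=b$ in place of $a\geq b$. So the functor is fully faithful, and its image contains generators of $\cC$.
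\end{proof}

\begin{lemma}\label{galois}
Let $\Gamma$ be an $h$-hypersheaf on $S$-varieties, with values in a $\Q$-linear presentable stable category. Let $X'\to X$ be proper, $G$ a finite group acting on $X'$ over $X$, and $Z\subset X$ a closed subscheme with preimage $Z'$. Suppose that every geometric fibre of $X'\to X$ outside $Z$ is a single $G$-orbit. Then there is a natural triangle
\[ \Gamma(X)\to\Gamma(X')^G\oplus\Gamma(Z)\to\Gamma(Z')^G. \]
Moreover, $\Gamma$ inverts finite universal homeomorphisms.
\end{lemma}

\begin{proof}
It suffices to show that the sequence of $h$-sheaves
\[ 0\to\Q_h(Z')_G\to\Q_h(X')_G\oplus\Q_h(Z)\to\Q_h(X)\to0 \]
is exact. This can be tested on valuation rings $V$ with algebraically closed fraction field \cite{GaK15}. For these, the valuative criterion gives $(X'(V)\setminus Z'(V))/G=X(V)\setminus Z(V)$. The last assertion is the case $G=1$, $Z=\emptyset$.
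\end{proof}

\section{Overconvergent de Rham complexes}\label{derham}

This section contains the finiteness statement on which the paper rests. We will later also apply it with $\Q_p$ in place of $K$.

\subsection{Complexes of Banach spaces}

As $K$ is discretely valued, closed subspaces of $K$-Banach spaces have closed complements \cite[\S10]{Sch02}. Thus surjections of Banach spaces split, and so do resolutions by Banach spaces. Let $\sD$ be the derived category of additive presheaves on the category of $K$-Banach spaces. Banach spaces are compact projective generators of $\sD$, and $\hot$ extends to a monoidal structure on $\sD$ which commutes with colimits. We write $|E|=\R\Hom(K,E)$ for the complex of vector spaces underlying $E\in\sD$.

\begin{lemma}\label{baire}
Let $E\in\sD$ be the colimit of a sequence $E_n$ of bounded complexes of Banach spaces. If $|E|$ is acyclic, then $E=0$.
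\end{lemma}

\begin{proof}
Let $Z$ be the Banach space of $j$-cocycles of $E_n$. For $m\geq n$, let $P_m$ be the Banach space of pairs $(z,y)\in Z\times E_m^{j-1}$ with $z=dy$ in $E_m$. The images of the maps $P_m\to Z$ cover $Z$. By Baire's theorem and the open mapping theorem, one of these maps is surjective, and hence split. So every map from a Banach space to $Z$ becomes a coboundary in $E_m$.
\end{proof}

By an \emph{ind-affinoid algebra} we mean a filtered system $A=\varinjlim A_\alpha$ of Banach $K$-algebras, each affinoid over some complete extension of $K$. An $A$-module in $\sD$ is \emph{perfect} if it lies in the thick subcategory generated by $A$. If $P$ is perfect, then $|P|$ is a perfect complex over $|A|$, and
\begin{equation}\label{perfect}
|P\otimes_AE|\simeq|P|\otimes^\LL_{|A|}|E|
\end{equation}
for every $A$-module $E$. The next lemma is a Banach version of a result of Andreychev \cite{And21}.

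\begin{lemma}\label{fredholm}
Every dualizable module $P$ over an ind-affinoid algebra $A$ is perfect.
\end{lemma}

\begin{proof}
The unit is compact, so $P$ and its dual $Q$ are compact. They descend to some $A_\alpha$, together with the duality data, so we may assume that $A$ is a Banach algebra. Compact $A$-modules are then represented by bounded complexes of summands of modules $A\hot E$, with $E$ a Banach space, and maps between them by continuous chain maps. The maps $A\to P\hot_AQ$ and $Q\hot_AP\to A$ thus give an endomorphism $u$ of $P$ which is homotopic to the identity. In each degree, $u$ is a norm limit of maps which factor through finite free modules.

Suppose that $P$ lies in degrees $[m,n]$. On $P^n$ we have $1=u+dh$. Write $u=ab+u'$ with $b:P^n\to A^c$, $a:A^c\to P^n$ and $\|u'\|<1$. Then $dh+ab=1-u'$ is invertible, so $(d,a):P^{n-1}\oplus A^c\to P^n$ is split surjective. If $m=n$, this shows that $P^n$ is a summand of $A^c$. Otherwise the cone of $a:A^c[-n]\to P$ is dualizable, and is homotopy equivalent to a complex of the same kind in degrees $[m,n-1]$. We conclude by induction on $n-m$.
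\end{proof}

\subsection{A finiteness theorem}

For a finitely generated $\cV$-algebra $B$, let $Y_B$ be the compact subset of the Berkovich space $(\Spec B_K)^\an$ on which all elements of $B$ have absolute value at most $1$. Let $B^\dagger$ be the ind-affinoid algebra of functions on its affinoid neighbourhoods. A cofinal sequence of these is obtained by bounding a set of generators of $B$ by radii $\eta$ decreasing to $1$.

Fix a finitely generated $\cV$-algebra $R$. For a smooth $R$-algebra $B$ put
\[ \dR(B/R)=\Omega^*_{B/R}\otimes_BB^\dagger. \]
This is a dga in $R^\dagger$-modules, and is strictly functorial. For an ind-affinoid algebra $A$ and variables $T=(T_1,\dots,T_n)$, write $A\{T\}=\varinjlim_{\alpha,\,\eta>1}A_\alpha\langle\eta^{-1}T\rangle$.

\begin{lemma}\label{bc}
Let $B=R[T]/I$ be smooth over $R$, let $N$ be a finite projective $B$-module, and let $R^\dagger\to A$ be a map of ind-affinoid algebras. Then the derived tensor product $(N\otimes_BB^\dagger)\otimes_{R^\dagger}A$ is the ind-Banach space $N\otimes_{R[T]}A\{T\}$.
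\end{lemma}

\begin{proof}
Choose a resolution $N_\bullet\to N$ by finite free $R[T]$-modules. The module $N$ is flat over $R$, and $A_\alpha\langle\eta^{-1}T\rangle$ is flat over $A_\alpha[T]$. Hence $N_\bullet\otimes A_\alpha\langle\eta^{-1}T\rangle$ is a resolution, necessarily split, of the Banach space $N\otimes A_\alpha\langle\eta^{-1}T\rangle$. So $N_\bullet\otimes A\{T\}$ represents $N\otimes A\{T\}$ in $\sD$. For $A=R^\dagger$ it represents $N\otimes_BB^\dagger$. Since $A\{T\}=A\otimes K\{T\}$, the formation of this resolution commutes with base change in $A$.
\end{proof}

\begin{lemma}
The functor $\Spec B\mapsto\dR(B/R)$ extends to an exact monoidal functor $\dR_R$ from $\sM(R)^\op$ to $R^\dagger$-modules in $\sD$.
\end{lemma}

\begin{proof}
We check the hypotheses of (M1). The K\"unneth formula is Lemma \ref{bc}, with $A$ the dagger algebra of the second factor. For $\A^1$ and $\mathbb G_m$, Lemma \ref{bc} reduces us to $R=\cV$. Termwise integration and Lemma \ref{baire} then give $K$ and $K\oplus K[-1]$.

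Now let $B\to B'$ be \'etale with $B/g=B'/g$. The modules $\Omega^j_{B/R}$ are finite projective and compatible with \'etale base change. So by Lemma \ref{baire}, excision will follow if
\[ 0\to B^\dagger\to B'^\dagger\oplus B[1/g]^\dagger\to B'[1/g]^\dagger\to0 \]
is exact as a sequence of vector spaces. Give $Y_B$ the restriction $\cO$ of the analytic structure sheaf. By Tate acyclicity, $\R\Gamma(Y_B,\cO)=|B^\dagger|$. The set $Y_{B[1/g]}$ is closed in $Y_B$, with complement $V=\{|g|<1\}$. Hence the fibre of $|B^\dagger|\to|B[1/g]^\dagger|$ is $\R\Gamma_c(V,\cO)$, and similarly for $B'$ and $V'\subset Y_{B'}$. By Hensel's lemma, a point of $V$ with values in any complete field lifts uniquely to $V'$. So the proper map $V'\to V$ is a homeomorphism which preserves completed residue fields. An \'etale map is a local isomorphism at a point with trivial residue extension \cite[Theorem 3.4.1]{Ber93}. Hence the sheaves $\cO$ on $V$ and $V'$ agree, and so do the two fibres.
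\end{proof}

\begin{proposition}\label{finite}
Let $R^\dagger\to A$ be a map of ind-affinoid algebras, and $J\subset R$ an ideal each of whose elements is topologically nilpotent in some $A_\alpha$. If $B$ is smooth over $R$ and $M(\Spec B)$ becomes dualizable over $R/J$, then $\dR(B/R)\otimes_{R^\dagger}A$ is perfect.
\end{proposition}

\begin{proof}
Let $\rho=\dR_R\otimes_{R^\dagger}A$. For $h\in J$ the element $1-hT$ is invertible in $A\{T\}$, so $\rho$ kills $M(\Spec R[1/h])$ by Lemma \ref{bc}. By Mayer--Vietoris it kills the motive of the complement of $\Spec R/J$. By (M2), $\rho$ therefore factors through a monoidal functor on $\sM(R/J)^\op$. So $\rho(M(\Spec B))$ is dualizable, and Lemma \ref{fredholm} applies.
\end{proof}

\section{Relative homotopy types}

\subsection{The overconvergent site}

Let $S$ be a $k$-variety. Recall from \cite[\S4.1]{Laz14} that the rigid rational homotopy type of $f:X\to S$ is the dga
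\[ \cA_{X/S}=\R f_*\cO^\dagger_{X/K} \]
in the derived category of $\cO^\dagger_{S/K}$-modules. A complex $E$ of such modules has a realization on the tube $]C[_O$ of each overconvergent variety $(C,O)$ over $S$. It therefore has a stalk $E_x$, a complex of $\cO_{O,x}$-modules, at each $x\in\,]C[_O$, and these stalks detect equivalences. The complex $E$ is \emph{crystalline} \cite[\S5.2]{Laz14} if its realizations are bounded above and
\[ E_x\otimes^\LL_{\cO_{O,x}}\cO_{O',x'}\to E_{x'} \]
is an equivalence for every morphism $(C',O')\to(C,O)$ taking $x'$ to $x$. We will use the following results.

\begin{enumerate}
\item[(S1)] The realization of $\cA_{X/S}$ on $(C,O)$ is the direct image of $\cO^\dagger$ from the site of $X_C/O$ \cite[3.5.2]{LS11}. In particular, $\cA_{X/S}$ commutes with arbitrary base change in $S$. If $X_C\to C$ has a geometric realization $(X_C,V)\to(C,O)$, this direct image is that of the restriction of $\Omega^*_{V/O}$ to $]X_C[_V$ \cite[3.5.3]{LS11}. The comparison is given by linearization, so it is natural and multiplicative \cite[\S\S4.2, 5.1]{Laz14}.

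\item[(S2)] If $S$ is closed in $\A^m_k$, then every $(C,O)$ over $S$ maps, locally on $O$, to $(S,\PP^{m,\an}_K)$. For any $S$, the finitely presented $\cO^\dagger_{S/K}$-modules are the overconvergent isocrystals. They are locally free, and their cohomology is rigid cohomology \cite{LS11}.

\item[(S3)] The sheaf $\cO^\dagger$ satisfies cohomological descent for proper and for fppf hypercovers \cite[Theorem 1.1]{ZB14}. Such covers generate the $h$-topology, and $\cA_{X/S}$ has no cohomology in negative degrees. So $X\mapsto\cA_{X/S}$ is an $h$-hypersheaf.
\end{enumerate}

\begin{proposition}\label{frob}
For every $f:X\to S$, the Frobenius $\Phi_{X/S}:F^*\cA_{X/S}\to\cA_{X/S}$ is an equivalence.
\end{proposition}

\begin{proof}
As $k$ is perfect, $\sigma$ is an automorphism. So $F$ acts on the site of $S$ as the composite of a $k$-morphism and a transport of structure. By (S1), $F^*\cA_{X/S}$ is the homotopy type of $X\times_{S,F}S\to S$, and $\Phi_{X/S}$ is induced by the relative Frobenius of $X/S$. This is a finite universal homeomorphism, so we may apply (S3) and Lemma \ref{galois}.
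\end{proof}

Let $\cD(S)$ be the category of complexes $E$ of $\cO^\dagger_{S/K}$-modules equipped with a map $\Phi:F^*E\to E$. Tensor products, truncations, and inverse and direct images are computed on underlying complexes. We call $E$ \emph{lisse} if $\Phi$ is invertible, $E$ is bounded, and its cohomology sheaves are finitely presented. By (S2), a lisse complex is crystalline and its cohomology sheaves are overconvergent $F$-isocrystals.

\subsection{Smooth morphisms}

\begin{lemma}\label{stalk}
Let $S$ be closed in $\A^m_k$, let $B$ be smooth over $R=\cV[t_1,\dots,t_m]$, and put $X=\Spec B\times_{\Spec R}S$. Let $(C,O)$ be an overconvergent variety over $(S,\PP_K^{m,\an})$ and $x\in\,]C[_O$. Regard $A=\cO_{O,x}$ as an ind-affinoid algebra. Then there is a natural equivalence of dga's
\[ (\cA_{X/S})_x\simeq|\dR(B/R)\otimes_{R^\dagger}A|, \]
and $\dR(B/R)\otimes_{R^\dagger}A$ is perfect.
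\end{lemma}

\begin{proof}
Since $|t_j(x)|\leq1$, we have a map $R^\dagger\to A$. Write $B=R[T_1,\dots,T_n]/I$. The closure of $\Spec B$ in $\PP^m_\cV\times\PP^n_\cV$ is proper over $\PP^m_\cV$, and is smooth over it along $\Spec B$. Its pull-back is thus a geometric realization $(X_C,V)\to(C,O)$. The tube $]X_C[_V$ is the part of $V$ over $]C[_O$ on which all $|T_j|\leq1$. It is topologically proper over $]C[_O$, so by (S1) the stalk at $x$ is the cohomology of $\Omega^*_{V/O}$ restricted to the fibre over $x$. This fibre has a cofinal system of affinoid neighbourhoods, defined by $|T_j|\leq\eta$ over the affinoid neighbourhoods of $x$. Tate acyclicity and Lemma \ref{bc} now give the formula.

Let $\mathfrak p=\{h\in R:|h(x)|<1\}$, a prime ideal containing $p$. By (M4) and (M2), there is $g\notin\mathfrak p$ such that $M(\Spec B)$ becomes dualizable over $(R/\mathfrak p)[1/g]$. As $|g(x)|=1$, the map $R^\dagger\to A$ extends to $R[1/g]^\dagger$. By Lemma \ref{bc} we may invert $g$ in $R$ and $B$, and then Proposition \ref{finite} applies with $J=\mathfrak p$.
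\end{proof}

\begin{theorem}\label{smooth}
Let $S$ be any $k$-variety. If $f:X\to S$ is smooth, then $\cA_{X/S}$ is bounded and crystalline. The functor $X\mapsto\cA_{X/S}$ on smooth $S$-varieties extends to an exact monoidal functor
\[ \rho_S:\sM(S)^\op\to\cD(S), \]
compatible with pull-back in $S$, which takes dualizable objects to lisse complexes.
\end{theorem}

\begin{proof}
Call $X$ liftable if it is as in Lemma \ref{stalk}, relative to some affine open $S'\subset S$. Standard smooth affine $S'$-schemes are liftable, and so are the principal opens of a liftable scheme. By Mayer--Vietoris, it is enough to prove the first assertion for liftable $X$. If $S'=S$, it follows from (S2), Lemma \ref{stalk} and \eqref{perfect}. In general, put $C'=C\times_SS'$. By (S1), the realization of $\cA_{X/S}$ on $(C,O)$ is the direct image of that of $\cA_{X/S'}$ on $(C',O)$, along the closed inclusion $]C'[_O\subset\,]C[_O$. So its stalk at $x$ is that of $\cA_{X/S'}$ if $x$ specializes into $S'$, and is zero otherwise. The general case follows.

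Next we check the hypotheses of (M1). Excision follows from (S3). The other hypotheses can be tested on stalks. A crystalline complex has the same stalk at $x$ on $(C,O)$ as on $(C',O)$, so we may assume that $S$ is affine. Mayer--Vietoris then reduces the K\"unneth formula to schemes which are liftable over $S$ itself. For these it follows from Lemma \ref{stalk}, the K\"unneth formula for $\dR$, and \eqref{perfect}. The same lemma shows that $\cA_{\A^1_S/S}=\cO^\dagger$, and that the reduced cohomology of $\mathbb G_m$ is $\cO^\dagger[-1]$, generated by $dT/T$. This gives $\rho_S$, and it is compatible with pull-back by (S1).

The values of $\rho_S$ are bounded, and have invertible Frobenius by Proposition \ref{frob}. A dualizable complex on a ringed site is perfect \cite[Cohomology on Sites, `Duals']{Stacks}. If it is also bounded, its top cohomology sheaf is finitely presented, and hence locally free by (S2). The truncation below that degree is then again perfect. By induction, all the cohomology sheaves are finitely presented.
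\end{proof}

\subsection{Arbitrary morphisms}

For $N\in\sP(S)$ put $r_S(N)=\rho_S(N^\vee)$. This is a covariant exact monoidal functor to lisse complexes. Suppose that $f:X\to S$ satisfies $f_*\one\in\sP(S)$. Applying $r_X$ to the counit $f^*f_*\one\to\one$ gives a map $f^*r_S(f_*\one)\to\cO^\dagger_{X/K}$. Its adjoint is a map of dga's
\[ c_X:r_S(f_*\one)\to\cA_{X/S}, \]
natural in $X$.

\begin{definition}
A morphism $f:X\to S$ is \emph{admissible} if $f_*\one$ lies in $\sP(S)$, its formation commutes with base change along all morphisms of varieties, and $c_X$ is an equivalence.
\end{definition}

By (S1), admissibility is preserved by base change.

\begin{proposition}\label{generic}
\begin{enumerate}
\item If $f$ is smooth and $M(X)\in\sP(S)$, then $f$ is admissible. This holds if $X$ is the complement of a relative strict normal crossings divisor in a smooth proper $S$-scheme.
\item If $S$ is integral, then any $f:X\to S$ is admissible over a dense open subset of $S$.
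\end{enumerate}
\end{proposition}

\begin{proof}
(1) Here $f_*\one=M(X)^\vee$, which lies in $\sP(S)$ and commutes with base change. The counit $f^*f_*\one\to\one$ is dual to the map of motives over $X$ induced by the diagonal $X\to X\times_SX$. So $r_X$ takes it to the restriction $\cA_{X\times_SX/X}\to\cO^\dagger_{X/K}$ to the diagonal. This is the counit for $\R f_*$, so $c_X$ is the identity of $\cA_{X/S}$. The last claim follows from the Gysin triangle, by induction on the number of components of the divisor.

(2) By (M3), (S3) and Lemma \ref{galois}, admissibility is unchanged when we replace $X$ by a Frobenius twist $X\times_{S,F^n}S$. The perfection $\kappa$ of $k(S)$ is the colimit of $k(S)$ along Frobenius. So any finitely presented construction on $X_\kappa$ can be performed on a twist of $X$, after shrinking $S$. If $f$ is smooth, the claim now follows from (M4), (M2) and (1).

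In general we use induction on $\dim X_\kappa$, the empty case being clear. By de Jong \cite[5.13, 5.15]{dJ97}, each reduced irreducible component of $X_\kappa$ has a smooth alteration with an action of a finite group which is transitive on the generic geometric fibre. Take the disjoint union of these alterations and the product of the groups. After twisting and shrinking, we obtain data $X',G,Z,Z'$ as in Lemma \ref{galois}, with $X'$ smooth over $S$, and with $Z_\kappa$ and $Z'_\kappa$ of smaller dimension than $X_\kappa$. After shrinking again, $X'$, $Z$ and $Z'$ are admissible. Now apply Lemma \ref{galois} to $X\mapsto f_*\one$ and to $X\mapsto\cA_{X/S}$. Invariants under $G$ are direct summands, and the hypotheses of the lemma are stable under base change. The three conditions for $X$ therefore follow from those for $X'$, $Z$ and $Z'$.
\end{proof}

\subsection{Mixedness for homotopy types}

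\begin{proposition}\label{weights}
Let $S$ be smooth. Then $r_S$ has a unique exact monoidal lift to finitely filtered lisse complexes such that $\Gr^W_wr_S(N)$ is concentrated in degree $w$ for all $N\in\sH(S)$. This lift is compatible with pull-back along morphisms of smooth varieties.
\end{proposition}

\begin{proof}
Consider the finitely filtered lisse complexes with $\Gr_w$ concentrated in degree $w$ for all $w$. As isocrystals are locally free, they form a monoidal category. The forgetful functor to lisse complexes is a monoidal equivalence, with inverse the canonical filtration $W_w=\tau_{\leq w}$. So $r_S|_{\sH(S)}$ has a unique lift of the required kind, which commutes with pull-back. Now apply (M5).
\end{proof}

When $k$ is finite, an $F$-isocrystal is \emph{pure of weight $w$} if its Frobenius eigenvalues at all closed points are Weil numbers of weight $w$.

\begin{lemma}\label{weil}
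Let $k$ be finite and $S$ smooth. Let $\cC_w$ be the category of lisse complexes whose cohomology sheaves are pure of weight $w$. Then $\Hom(\cC_a,\cC_b)=0$ for $a<b$, and also for $a>b$ if $S=\Spec k$. Moreover $\Gr^W_wr_S(N)\in\cC_w$ for all $N\in\sP(S)$.
\end{lemma}

\begin{proof}
Let $E$ and $E'$ be $F$-isocrystals, pure of weights $a$ and $b$. The mapping complex between them in $\cD(S)$ is the fibre of $1-\Phi$ on $\R\Gamma_\rig(S,E^\vee\otimes E')$. By Kedlaya's form of Weil II \cite{Ked06}, the $n$th cohomology group of this complex has weights at least $b-a+n$. If $S=\Spec k$ its weight is exactly $b-a$. In the stated cases, $1-\Phi$ is therefore invertible.

For the last claim we may take $N=g_*\one(a)[2a]$ with $g$ smooth and proper, since $\cC_w$ is thick. Then $\Gr^W_wr_S(N)$ is $\R^{w+2a}g_*\cO^\dagger(a)$, placed in degree $w$. It is pure of weight $w$, by (S1) and the purity of the rigid cohomology of smooth proper varieties \cite{Ked06}.
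\end{proof}

We can now put the pieces together.

\begin{theorem}\label{mixed}
Let $k$ be any perfect field of characteristic $p$, and $f:X\to S$ any morphism of $k$-varieties. There is a finite partition of $S$ into smooth locally closed subvarieties $U$ over which $f$ is admissible. Over each such $U$ the following hold.
\begin{enumerate}
\item The dga $\cA_{X/S}|_U$ is bounded and crystalline, and its cohomology sheaves are overconvergent $F$-isocrystals.
\item It has a canonical finite multiplicative filtration $W$ by lisse complexes, compatible with Frobenius. This is functorial for admissible $U$-varieties, commutes with pull-back along morphisms $U'\to U$ of smooth varieties, and is $\tau_{\leq\bullet}$ if $f$ is smooth and proper. Every cohomology sheaf of $\Gr^W_w$ is an iterated extension of subquotients of $F$-isocrystals $\R^{w+2a}g_*\cO^\dagger(a)$, with $g$ smooth and proper over $U$.
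\item If $k$ is finite, every cohomology sheaf of $\Gr^W_w$ is pure of weight $w$, and the space of finite multiplicative filtrations by lisse complexes with this property is contractible.
\end{enumerate}
If $S$ is smooth and $X$ is the complement of a relative strict normal crossings divisor in a smooth proper $S$-scheme, one can take $U=S$.
\end{theorem}

\begin{proof}
The partition exists by Proposition \ref{generic} and noetherian induction. Over $U$ we have $\cA_{X/S}\simeq r_U(f_*\one)$, which gives (1). As $f_*\one$ is a dga in $\sP(U)$, Proposition \ref{weights} makes $r_U(f_*\one)$ a filtered dga, with the stated functoriality. The condition on $\Gr^W_w$ in (2) holds on $\sH(U)$ and is stable under cones, shifts and summands, so it holds on $\sP(U)$. Part (3) follows from Lemmas \ref{weil} and \ref{orth}(1), and the final assertion from Proposition \ref{generic}(1).
\end{proof}

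\begin{remark}
For $S=\Spec k$ with $k$ finite, this recovers the mixedness theorem of \cite[\S3.5]{Laz14}, whose filtration is indexed differently from ours, by a d\'ecalage. In general, part (1) provides the Gauss--Manin connection on $\cA_{X/S}|_U$ described in \cite[\S5.2]{Laz14}. By Theorem \ref{smooth}, this connection exists on all of $S$ when $f$ is smooth.
\end{remark}

Suppose that $S$ is smooth, and that $f$ is admissible, with geometrically connected fibres and a section $x$. Let $\mathcal B=\cO^\dagger\otimes_{\cA_{X/S}}\cO^\dagger$ be the bar construction. Following \cite[\S3.5]{Laz14}, put $\pi_1^\rig(X/S,x)=\Spec\cH^0(\mathcal B)$ and $\pi_n^\rig(X/S,x)=(Q\cH^{n-1}(\mathcal B))^\vee$ for $n\geq2$, where $Q$ denotes indecomposables.

\begin{corollary}
The sheaves $\cH^0(\mathcal B)$ and $Q\cH^{n-1}(\mathcal B)$ are ind-overconvergent $F$-isocrystals with canonical weight filtrations. Their fibres at closed points compute the homotopy groups of the fibres of $f$. If $k$ is finite, their graded pieces of weight $w$ are ind-pure of weight $w$.
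\end{corollary}

\begin{proof}
The complex $\mathcal B$ is the filtered colimit of the skeleta of the simplicial bar construction. Each skeleton is a finite colimit of tensor powers of $\cA_{X/S}$, so it is a filtered lisse complex whose graded pieces are as in Theorem \ref{mixed}. Cohomology commutes with filtered colimits, and taking a fibre is an exact monoidal functor on ind-isocrystals.
\end{proof}

\section{Splitting the weight filtration}

We now take $S=\Spec k$, and write $\cA_X$, $\rho_k$ and $r_k$. Lisse complexes are then bounded complexes of finite dimensional $K$-vector spaces with Frobenius. Every variety is admissible, and $\cA_X=\R\Gamma(\cO^\dagger_{X/K})$ is the rigid rational homotopy type of $X$. We ignore Frobenius unless it is mentioned.

\begin{definition}
Let $L/K$ be a field extension. A \emph{weight grading over $L$} is an exact monoidal lift of $r_k\otimes_KL$, or equivalently of $\rho_k\otimes_KL$, to graded complexes, for which $H^n_\rig(Y/K)\otimes L$ has weight $n$ whenever $Y$ is smooth and proper.
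\end{definition}

The uniqueness argument of Proposition \ref{weights} also applies over $L$. It shows that for any weight grading, the filtration by the sums of the pieces of weight at most $w$ is $W\otimes L$. If $k$ is finite, Lemmas \ref{weil} and \ref{orth}(2) give a weight grading over $K$ which is compatible with Frobenius. For general $k$ we first construct a grading over a large field $L$, and then descend it.

\subsection{Specialization to finite fields}

Let $\iota:\Spec k\to\Spec\cV$ be the closed point, and put $\omega_\cV=\rho_k\iota^*$. By Lemma \ref{stalk} with $m=0$, this is the functor on $\sM(\cV)^\op$ which (M1) attaches to $B\mapsto|\dR(B/\cV)|$.

\begin{proposition}\label{ultra}
There is a weight grading over some field extension $L/K$.
\end{proposition}

\begin{proof}
\emph{The field $L$.} Let $R$ range over the finitely generated $\Z_p$-subalgebras of $\cV$, and form $R^\dagger$ over the ground field $\Q_p$. The inclusions give maps $R^\dagger\to K$, with kernels $\mathfrak p_R\subset|R^\dagger|$, and a surjection from $\Lambda=\varinjlim|R^\dagger|$ to $K$. The ring $|R^\dagger|$ is Jacobson, and each of its maximal ideals comes from a point of $Y_R$ with residue field finite over $\Q_p$ \cite[\S1]{GK00}.

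Let $I$ be the set of pairs $i=(R,\mathfrak m)$ with $\mathfrak m\supset\mathfrak p_R$ a maximal ideal of $|R^\dagger|$. Write $K_i$ for the residue field of $\mathfrak m$ and $\cV_i$ for its ring of integers, so that we have a map $R\to\cV_i$. For $a\in|R^\dagger|\setminus\mathfrak p_R$ put
\[ I(R,a)=\{(R',\mathfrak m)\in I: R'\supset R,\ a\notin\mathfrak m\}. \]
These sets are non-empty by the Jacobson property, and the intersection of two of them contains a third. Choose an ultrafilter $\cU$ containing them all, and let $L=\prod_\cU K_i$ be the ultraproduct. The maps $\Lambda\to L$ and $\Lambda\to K$ have the same kernel, so $L$ is an extension of $K$.

\emph{Comparison.} A smooth $\cV$-algebra $B$ has smooth models $B_R$ for large $R$. These give smooth $\cV_i$-algebras $B_i$ for almost all $i$, that is, for all $i$ in a member of $\cU$. The colimit of the rings $(R/p)_{\mathrm{red}}$ is $k$. So by (M2) and (M4), for large $R$,
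\begin{equation}\label{spread}
M(\Spec B_R)|_{(R/p)_{\mathrm{red}}}\in\sP((R/p)_{\mathrm{red}}).
\end{equation}
For such $R$, Proposition \ref{finite} with $A=R^\dagger$ and $J=\sqrt{pR}$ shows that $\dR(B_R/R)$ is perfect. The $\Lambda$-dga $\Omega(B)=\varinjlim|\dR(B_R/R)|$ is functorial in $B$, and there are natural maps of dga's
\begin{equation}\label{zigzag}
|\dR(B/\cV)|\otimes_KL\longleftarrow\Omega(B)\otimes^\LL_\Lambda L\longrightarrow{\prod}_\cU|\dR(B_i/\cV_i)|.
\end{equation}
Apply Lemma \ref{bc} and \eqref{perfect} to the maps from $R^\dagger$ to $R'^\dagger$, to $K$ and to the $K_i$. Since tensoring with a perfect complex commutes with products and filtered colimits, all three terms of \eqref{zigzag} are identified with $|\dR(B_R/R)|\otimes^\LL_{|R^\dagger|}L$. So both maps are equivalences.

\emph{The grading.} By (M2), $\sM(\cV)=\varinjlim\sM(R)$. Hence specialization defines an exact monoidal functor $N\mapsto(N_i)$ from $\sM(\cV)$ to the ultraproduct of the categories $\sM(\cV_i)$. Each $\cV_i$ has finite residue field, so $\omega_{\cV_i}$ is graded by Frobenius weights. Put
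\[ \widetilde\omega(N)_w={\prod}_\cU\,\omega_{\cV_i}(N_i)_w. \]
This is an exact, lax monoidal functor to graded complexes over $L$.

For fixed $N$, the total dimension of the cohomology of $\omega_{\cV_i}(N_i)$, and the degrees and weights which occur in it, are bounded on a member of $\cU$. Indeed, this property passes to cones, summands and twists, so we may take $N=M(\Spec B)$. The dimension and the degrees are then bounded because $\dR(B_R/R)$ is perfect. The weights are bounded by \eqref{spread}, which builds all the special fibres from the fibres of finitely many smooth proper schemes, using finitely many twists.

On such bounded families, the ultraproduct commutes with tensor products and with the sum over $w$. So $\widetilde\omega$ is monoidal, and by \eqref{zigzag} and (M1) it is a lift of $\omega_\cV\otimes L$. In particular it kills $M(\Spec K)$. By (M2), $\widetilde\omega\iota_*$ is then an exact monoidal lift of $\rho_k\otimes L$.

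Finally, let $Y$ be smooth and proper over $k$, and let $N=\iota_*M(Y)$. Spread $Y$ out over some $(R/p)_{\mathrm{red}}$. By (M2), for almost all $i$ the special fibre of $N_i$ is the motive of a smooth proper specialization of $Y$. Its $H^n$ has weight $n$, so the same is true of $H^n(\widetilde\omega(N))$.
\end{proof}

\subsection{Descent of the grading}

\begin{theorem}\label{split}
Let $k$ be any perfect field of characteristic $p$. The functor $X\mapsto\cA_X$ on all $k$-varieties lifts to a functor to graded dga's over $K$, and the grading splits $W$. Thus there is a natural equivalence of filtered dga's
\[ \cA_X\simeq\Gr^W\cA_X. \]
It can be chosen to respect Frobenius if $k$ is finite. The same is true, for the absolute Frobenius, if $k$ is algebraically closed and $K$ is the fraction field of its ring of Witt vectors.
\end{theorem}

\begin{proof}
It is enough to construct a weight grading over $K$, since we may apply it to the dga's $f_*\one$. We have already done this for finite $k$.

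Represent the functor $X\mapsto\cA_X$ on smooth varieties by a strict diagram $Q$ of commutative differential graded $K$-algebras, cofibrant for the projective model structure. By Proposition \ref{ultra}, there is a quasi-isomorphism $u:Q\otimes_KL\to G$ to a strict diagram of weight-graded $L$-dga's. Let $\epsilon$ be the derivation of $G$ which is multiplication by $w$ in weight $w$. As $Q$ is cofibrant, the complex $\mathrm{Der}_K(Q,E)$ of natural derivations into a $Q$-module $E$ preserves quasi-isomorphisms in $E$. So there is a closed derivation $\theta_L:Q\to Q\otimes_KL$ of degree $0$ such that $u\theta_L$ is homotopic to $\epsilon u|_Q$.

Choose a $K$-linear map $\lambda:L\to K$ with $\lambda(1)=1$, and put $\theta=(1\otimes\lambda)\theta_L$. Since $1\otimes\lambda$ is a map of $Q$-modules, $\theta$ is a natural closed derivation of $Q$. The grading of $G$ splits $W\otimes L$. Hence on cohomology, $\theta_L$ sends $W_w$ into $W_w\otimes L$, and induces $v\mapsto wv\otimes1$ on $\Gr^W_w$. It follows that
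\begin{equation}\label{euler}
\theta\text{ preserves $W$ on each $H^*(Q(X))$, and acts on $\Gr^W_w$ as multiplication by $w$.}
\end{equation}

Now consider complexes with an endomorphism $\theta$, acting on tensor products by the Leibniz rule. Let $\cC_w$ consist of those with finite dimensional cohomology on which $\theta-w$ is nilpotent. The mapping complex from $E\in\cC_a$ to $E'\in\cC_b$ is the fibre of $\theta$ on $\R\Hom_K(E,E')$, where its only eigenvalue is $b-a$. So Lemma \ref{orth}(2) applies. By \eqref{euler}, it lifts $(Q,\theta)$ to a diagram of graded dga's, in which $H^n$ of a smooth proper variety has weight $n$. This diagram satisfies the hypotheses of (M1), because they can be checked after forgetting the grading. Its extension to $\sM(k)^\op$ is the required weight grading.

It remains to treat Frobenius when $k$ is algebraically closed. By Dieudonn\'e--Manin, the category $\mathsf I$ of $F$-isocrystals over $k$ is semisimple, and $\Phi-1$ is surjective on each of its objects. Hence the monoidal category of lisse complexes is equivalent to the bounded derived category of $\mathsf I$. We may therefore take $Q$ to be a cofibrant diagram of dga's in $\mathrm{Ind}(\mathsf I)$. The underlying diagram over $K$ is also cofibrant, so it has a derivation $\theta$ satisfying \eqref{euler}.

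Fix a $\Q_p$-linear retraction $K\to\Q_p$. For $H\in\mathsf I$, project onto the part of slope zero, which is $H^{\Phi=1}\otimes_{\Q_p}K$, and then apply this retraction. This gives a projector $\nu:H\to H^{\Phi=1}$, natural in $H$. Applying it to internal Hom's and passing to limits, we get a projector $\nu$ from $\Hom_K(V,V')$ onto the Frobenius-equivariant maps, for all $V,V'\in\mathrm{Ind}(\mathsf I)$. By naturality, $\nu$ commutes with composition on either side with equivariant maps, and with tensoring by identity maps. So $\nu(\theta)$ is again a natural closed derivation. It satisfies \eqref{euler}, because $W$ is stable under Frobenius. We now repeat the application of Lemma \ref{orth}(2), using complexes in $\mathrm{Ind}(\mathsf I)$ and the endomorphism $\nu(\theta)$.
\end{proof}

\begin{corollary}
Let $k$ be any perfect field of characteristic $p$.
\begin{enumerate}
\item For smooth proper $Y$ there is an equivalence of dga's $\cA_Y\simeq H^*_\rig(Y/K)$, natural in $Y$.
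\item If $Y_\bullet\to X$ is a proper hypercover by smooth proper varieties, then $\cA_X$ is equivalent to the Thom--Sullivan dga of the cosimplicial graded algebra $H^*_\rig(Y_\bullet/K)$.
\item For geometrically connected $X$ and $x\in X(k)$, the weight filtrations on the groups $\pi_n^\rig(X,x)$, $n\geq1$, have splittings which are natural in $(X,x)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), $\Gr^W_w\cA_Y$ is concentrated in degree $w$, so truncating each graded piece identifies $\Gr^W\cA_Y$ naturally with its cohomology. Part (2) follows from (1) and (S3). For (3), apply the bar construction to the augmented graded dga $\cA_X$.
\end{proof}

\section{Two examples}\label{examples}

\subsection{A homotopy type which is not crystalline}

The stratification in Theorem \ref{mixed} cannot be dropped, even if one only asks for the crystalline property. The example rests on Le Stum's observation that direct images along closed immersions need not preserve crystals \cite{LS16}.

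\begin{proposition}
The homotopy type of the inclusion $X=\{0\}\to S=\A^1_k$ is not crystalline.
\end{proposition}

\begin{proof}
Let $O=\PP^{1,\an}_K$, and let $x$ be its Gauss point. By (S1), the realization of $\cH^0(\cA_{X/S})$ on $(\A^1_k,O)$ is the direct image of $\cO$ from the open unit disc to the closed unit disc. Every neighbourhood of $x$ meets the open disc, so the stalk at $x$ is non-zero. The realization on $(\mathbb G_{m,k},O)$ is zero. But the morphism $(\mathbb G_{m,k},O)\to(\A^1_k,O)$ is the identity on $\cO_{O,x}$.
\end{proof}

\begin{remark}
It is argued in \cite[\S5.2]{Laz14} that generic coherence implies the crystalline property for every $f$. The example shows that this needs a further hypothesis: the step which fails is the claim that $\cA_{X/S}$ is always of Zariski type. We have not used that claim.
\end{remark}

\subsection{A filtration which Frobenius does not split}

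Among the perfections of finitely generated fields, only the finite ones allow a splitting in Theorem \ref{split} which respects Frobenius.

\begin{proposition}
Let $k$ be the perfection of an infinite finitely generated field of characteristic $p$. Let $K$ be the fraction field of its ring of Witt vectors, with the absolute Frobenius. Then there is a proper curve $X/k$ such that the weight filtration on $H^1_\rig(X/K)$ has no Frobenius-stable splitting.
\end{proposition}

\begin{proof}
Let $E/\F_p$ be an ordinary elliptic curve. Choose a finite extension $k'\subset\bar k$ of $k$ and a point $e\in E(k')$ which is not algebraic over $\F_p$. Let $X$ be the curve obtained from $E_{k'}$ by identifying $0$ with $e$, regarded as a $k$-variety. By Lemma \ref{galois}, $H^1_\rig(X/K)$ is an extension of $H^1_\rig(E_{k'}/K)$, of weight $1$, by $H^0_\rig(\Spec k'/K)$, of weight $0$.

Suppose that this extension splits compatibly with Frobenius. For a proper variety, the Frobenius invariants of rigid cohomology over $\bar k$ are $p$-adic \'etale cohomology \cite{ELS97}. Extend scalars to $\bar k$, take invariants, and pass to the component $\overline X=X\times_{k'}\bar k$. We obtain a splitting of
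\[ 0\to\Q_p\to H^1_{\text{\rm \'et}}(\overline X,\Q_p)\to H^1_{\text{\rm \'et}}(E_{\bar k},\Q_p)\to0 \]
which is equivariant for $\Gamma=\mathrm{Gal}(\bar k/k'\overline\F_p)$.

Let $P$ be a connected $\Z_p$-torsor over $E_{\overline\F_p}$. Its class is fixed by $\Gamma$. The lifts of this class to $\overline X$ form the $\Q_p$-torsor induced from $\mathrm{Isom}(P_0,P_e)$. The group $\Gamma$ acts on this torsor by translation, through the map
\[ \Gamma\xrightarrow{\,e\,}\pi_1(E_{\overline\F_p})\to\Z_p. \]
This map has open image, because $e$ makes $k'\overline\F_p$ the perfection of a finitely generated extension of $\overline\F_p(E)$. So no lift is fixed by $\Gamma$, which is a contradiction.
\end{proof}

\end{document}
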